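\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\D{\mathrm{d}}
\def\C{\mathbb{C}}
\def\RS{\mathcal{R}}
\def\sech{\mathop{\rm sech}\nolimits}

\begin{document}

\title{Eremenko's theorem for multivalued solutions\\
of nonlinear ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Eremenko, if an autonomous algebraic differential equation has one
top degree term and finitely many Laurent series, its meromorphic solutions are
elliptic or degenerate elliptic, and so obey a first order subequation.
We extend this theorem to solutions with algebraic branch points and any number of
sheets, finite or infinite. When the singular Puiseux series are finitely many,
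a solution obeys a first order subequation if and only if all its singularities are
algebraic. When these series contain $r$ arbitrary coefficients and the top degree
term is a power of the unknown, all such solutions obey one subequation of order at
most $r+1$, obtained by linear algebra. As an application, we list all the standing
waves with only algebraic singularities for fourth order dispersion and an arbitrary
polynomial nonlinearity.
\end{abstract}

\noindent\textit{Keywords}: subequation method, Puiseux series, multivalued solutions,
weak Painlev\'e property, fourth order dispersion.

\tableofcontents

\section{Introduction. Poles \textit{vs}.~branch points}

Which solutions of a nonlinear ordinary differential equation (ODE) obey an equation
of lower order, and can they be recognized by their singularities?
We study this question for
\begin{equation}
E(u,u',\dots,u^{(n)})=0,\qquad '=\D/\D x,
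\label{eqE}
\end{equation}
where $E$ is a polynomial with constant complex coefficients.
Some terminology is needed first.

A \textit{subequation} is a further nontrivial polynomial ODE with constant
coefficients obeyed by the solution under study. Two solutions, or two series, are
\textit{equivalent} if they differ by a translation of $x$.
An \textit{element} with centre $x_0\in\C$ is a convergent Puiseux series
\[
u=\sum_{j\ge j_0}u_j\,\chi^{j/q},\qquad \chi=x-x_0,
\]
with $q\ge1$ minimal and the $q$ determinations identified. It is \textit{regular} if
it is a Taylor series, and \textit{singular} otherwise (a pole or an algebraic branch
point). The elements which can be reached from a local solution by analytic
continuation form its Riemann surface $\RS$. This surface is connected, $\chi^{1/q}$
is a local parameter, $x$ is holomorphic and $u$ is meromorphic on it.
The length of a path in $\RS$ is $\int|\D x|$.

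\medskip\noindent\textbf{Definition}.
A solution \textit{has only algebraic singularities} if every path $[0,1)\to\RS$ of
finite length has a limit in $\RS$. In other words, $\RS$ is complete for $|\D x|$.
\medskip

Meromorphic and algebroid solutions have this property. So does the infinitely
many-valued function $W(e^x)$, where $W$ is the Lambert function, which solves
$(1+u)u'=u$. When imposed on all solutions, the property is the weak or
quasi-Painlev\'e property \cite{RDG,Shimomura,FH}. We impose it on one solution only.

For meromorphic solutions, the question is answered by a theorem of Eremenko
\cite[Theorem 2]{Eremenko}: if $E$ has exactly one monomial of maximal total degree
(\textit{one top degree term}) and finitely many Laurent series with a pole, every
solution meromorphic on $\C$ is elliptic, rational in one exponential, or rational.
Conte, Musette, Ng and Wu \cite{CMNW} review how this theorem makes the subequation
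method \cite{MC} a \textit{necessary} method, one which misses no solution of the class
considered. For multivalued solutions, such as the Lambert kinks of \cite{Nisha},
they describe only a \textit{sufficient} method, in which an Abel subequation is
assumed \cite[\S 8]{CMNW}.

The closest other results are of three kinds. Meromorphic solutions have been studied
without the finiteness assumption by Demina \cite{Demina2022}, and they are now all
known for the equations $E(u,u^{(n)})=0$ \cite{ELN,ENZ,Marques}. Solutions with
finitely many sheets have been studied by Halburd \cite{Halburd} for particular
equations. Finally, Demina \cite{Demina2020} computes first order subequations,
singlevalued or not, from their expansions at $u=\infty$.
We know of no general theorem which deduces the \textit{existence} of a subequation
from the singularities of an infinitely many-valued solution.
We prove two such theorems.

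Section \ref{secExamples} introduces the examples.
Section \ref{secFirst} removes meromorphy from Eremenko's theorem
(Theorem \ref{thFirst}).
Section \ref{secFree} allows, in addition, arbitrary coefficients in the series
(Theorem \ref{thFree}).
The examples are processed in sections \ref{secAnyOrder} and \ref{secQuartic},
and section \ref{secLimits} states what is left open.

\section{Two examples with fractional leading orders}
\label{secExamples}

\begin{enumerate}
\item
Let $P$ be a polynomial of degree $d\ge2$, and let $n\ge2$. The equation
\begin{equation}
Lu\equiv u^{(n)}+a_1u^{(n-1)}+\dots+a_{n-1}u'=P(u)
\label{eqL}
\end{equation}
governs the traveling waves of the Fisher, Kuramoto-Sivashinsky, Kawahara and
Swift-Hohenberg equations with a polynomial nonlinearity. Its singular elements behave
like $\chi^{-n/(d-1)}$. Unless $d-1$ divides $n$, they are branched, and the search for
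meromorphic solutions returns only constants.

\item
The standing waves $A=u(x)e^{-i\omega t}$, $u$ real, of a nonlinear Schr\"odinger
equation with second and fourth order dispersion and a polynomial nonlinearity obey
the particular case
\begin{equation}
u''''+au''=P(u).
\label{eqQuartic}
\end{equation}
The meromorphic solutions for $d=3$ are the subject of \cite{CNW} and
\cite[\S 5]{CMNW}. In optics $P$ is odd, but we shall not need this.
\end{enumerate}

\section{ODEs with one top degree term and their multivalued solutions}
\label{secFirst}

\begin{theorem}
\label{thFirst}
Let (\ref{eqE}) have one top degree term. For a nonconstant solution $u$, the
following properties are equivalent.
\begin{enumerate}
\item[(a)] $u$ obeys a first order subequation $F(u,u')=0$.
\item[(b)] $u$ has only algebraic singularities, and finitely many inequivalent
singular elements.
\end{enumerate}
In particular, if (\ref{eqE}) admits finitely many singular Puiseux series centred at
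the origin, its solutions with only algebraic singularities are exactly those which
obey a first order subequation.
\end{theorem}

The proof uses three classical results.
\begin{enumerate}
\item (Huber \cite{Huber}.) A complete oriented surface whose Gauss curvature is
absolutely integrable is conformally a compact Riemann surface with finitely many
points removed.
\item (Osserman \cite[Lemma 9.6]{OssermanBook}.) Let $g(w)$ be holomorphic and nonzero
for $|w|>w_0$. If $\int|g\,\D w|=\infty$ along every path tending to $\infty$, then $g$
has at most a pole at $\infty$.
\item (Wiman-Valiron \cite{Hayman}.) Let $U$ be entire and transcendental, and let
$\theta=w\,\D/\D w$. There are points $w_i\to\infty$ and numbers $\nu_i\to\infty$ such
that, with $M_i=|U(w_i)|$,
\begin{equation}
\log|w_i|=o(\log M_i),\quad \nu_i\le(\log M_i)^2,\quad
\theta^jU(w_i)\sim\nu_i^j\,U(w_i)\quad(0\le j\le n).
\label{eqWV}
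\end{equation}
\end{enumerate}

\begin{proof}[Proof that (a) implies (b)]
We may take $F$ irreducible. Let $X$ be the compact Riemann surface of the curve $F=0$,
let $\eta=\D u/u'$, and let $X^\circ$ be $X$ without the poles of $\eta$.
The pair $(u,u')$ defines a holomorphic map $\pi:\RS\to X$ with $\pi^*\eta=\D x$,
so that $\pi(\RS)\subset X^\circ$.

Each point $z\in X^\circ$ defines an element up to translation, namely the expansion of
$u$ in fractional powers of $\chi=\int_z\eta$. Every $y\in\RS$ is the element so
defined by $\pi(y)$. It is regular unless $\pi(y)$ is one of the finitely many zeros of
$\eta$ or poles of $u$.

The poles of $\eta$ are at infinite distance for $|\eta|$. Along a path of finite
length in $\RS$, the map $\pi$ therefore has a limit $z\in X^\circ$, while $x$ has a
limit $x_0$. The element defined by $z$, centred at $x_0$, is the limit of the path.
\end{proof}

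\begin{proof}[Proof that (b) implies (a)]
As in \cite{Eremenko}, we divide by the periods and then exclude essential
singularities. The difference is that the periods may be dense in $\C$ and that the
quotient is not known in advance.

\textit{Step 1}. Quotient by the periods.
Let $\Gamma$ be the group of those $c\in\C$ for which the translation of all centres by
$c$ maps $\RS$ onto itself. Continuation commutes with translations, so two elements of
$\RS$ are equivalent if and only if they are in the same orbit.
The group acts freely, by isometries which preserve $u$ and $\D x$. Each orbit lies in
a level set of the nonconstant meromorphic function $u$, hence is closed and discrete.
It follows that the translates of a small ball are disjoint, that $S=\RS/\Gamma$ is a
Riemann surface, and that $\RS\to S$ is a covering.
The function $u$ and the form $\D x$ descend to $S$. By (b), $S$ is complete, and on it
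$u$ has finitely many poles and $\D x$ finitely many zeros.

\textit{Step 2}. Compactification.
The metric $|\D x|$ is flat away from the zeros of $\D x$. By changing its conformal
factor in small discs around them, we get a smooth complete metric whose curvature has
compact support. By Huber's theorem, $S$ is a compact Riemann surface $\bar S$ with
finitely many punctures, possibly none.
Near a puncture take a coordinate $w\to\infty$ and write $\D x=g(w)\D w$.
Osserman's lemma applies to $g$, so the form $\D x$ is meromorphic on $\bar S$.

\textit{Step 3}. Behaviour of $u$ at a puncture.
There $\D/\D x=b\,\theta$, where $b=1/(wg)$ is meromorphic at $\infty$.
Since $\theta b/b$ is holomorphic at $\infty$,
\[
(b\,\theta)^j=b^j\Big(\theta^j+\sum_{l<j}\beta_{jl}(w)\,\theta^l\Big),
\qquad \beta_{jl}=O(1).
\]
The function $u$ is holomorphic for large $|w|$, so $u=U(w)+O(1/w)$ with $U$ entire.
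If $U$ were transcendental, (\ref{eqWV}) would give at the points $w_i$
\[
|u^{(j)}|\sim|b(w_i)\nu_i|^jM_i=M_i^{1+o(1)},\qquad 0\le j\le n.
\]
A monomial of total degree $e$ would then have modulus $M_i^{e+o(1)}$, and the other
terms of $E$ could not cancel the top degree term.
Hence $u$ is meromorphic on $\bar S$, and so is $u'=\D u/\D x$.
Two meromorphic functions on a compact Riemann surface are algebraically dependent,
which proves (a).
\end{proof}

\begin{corollary}
\label{corFinite}
If a solution as in Theorem \ref{thFirst} has property (b) and finitely many sheets,
then $\Gamma$ is discrete, and $u$ is an algebraic function of $x$, of one exponential
$e^{kx}$, or of a Weierstrass function $\wp(x)$.
\end{corollary}

\begin{proof}
Take a regular element $y$ and a disc of radius $\delta$ around it whose translates are
disjoint. Each translate by $c\in\Gamma$ with $|c|<\delta$ contains a point above
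$x(y)$. There are thus finitely many such $c$, and $\Gamma$ is discrete.
According as its rank is $0$, $1$ or $2$, the function $x$, $e^{kx}$ or $\wp(x)$ with
periods $\Gamma$ is meromorphic on $S$ and takes each value a bounded number of times.
By Picard's theorem it is meromorphic on $\bar S$, so $u$ is algebraic over it.
\end{proof}

For a meromorphic solution one has $S=\C/\Gamma$, and the meromorphy of $u$ on $\bar S$
is Eremenko's theorem.

\section{A constructive method allowing arbitrary coefficients}
\label{secFree}

A positive rational Fuchs index may introduce an arbitrary coefficient in the series.
One solution can then have infinitely many inequivalent singular elements,
and Step 2 above fails. A different argument is required.

We call \textit{family of dimension at most $r$} a formal series
\begin{equation}
u=\sum_{j\ge0}u_j(K)\,\chi^{(j-m)/q},\qquad K\in V,
\label{eqFamily}
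\end{equation}
in which $m\ge0$ and $q\ge1$ are integers, $V\subset\C^s$ is an algebraic set of
dimension at most $r$, and the $u_j$ are polynomials with $\deg u_j\le C_0(j+1)$ for
some constant $C_0$. This is the usual output of the Painlev\'e test: $K$ collects the
arbitrary coefficients, and $V$ is defined by the no-log conditions and by the values
of any known first integrals.

\begin{theorem}
\label{thFree}
Let (\ref{eqE}) have one top degree term, proportional to $u^d$, and let finitely many
families of dimension at most $r$ be given. There is a nonzero polynomial
$Q(u,u',\dots,u^{(r+1)})$, depending only on these families, with the following
property. Every nonconstant solution which has only algebraic singularities, and whose
singular elements belong to the given families, obeys $Q=0$.
\end{theorem}

The assumption on the top degree term is in force until the end of this section.
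It first provides an \textit{a priori} bound, of the type known for elliptic equations
since Keller and Osserman \cite{Keller,Osserman1957}.

\begin{lemma}
\label{lemBound}
There are constants $\kappa$ and $C_j$, depending only on $E$, such that every solution
holomorphic in $|x-x_0|<\rho$ satisfies
$|u^{(j)}(x_0)|\le C_j\min(1,\rho)^{-\kappa-j}$ for all $j\ge0$.
In particular, entire solutions are constant.
\end{lemma}

\begin{proof}
Let $\kappa\ge1$ bound the total number of differentiations in each term of $E$, let
$\rho_1=\min(1,\rho)/2$, and assume $u\not\equiv0$. Let $x_1$ maximize
$(\rho_1-|x-x_0|)^\kappa|u(x)|$ on $|x-x_0|\le\rho_1$, and put
$\delta=\rho_1-|x_1-x_0|$ and $A=|u(x_1)|$.
Then $|u|\le2^\kappa A$ on $|x-x_1|\le\delta/2$, and Cauchy's inequalities give
$|u^{(j)}(x_1)|\le CA\delta^{-j}$ for $j\le n$.
If $A\ge1$, the equation yields $A^d\le CA^{d-1}\delta^{-\kappa}$.
Hence $\delta^\kappa A\le C$ in all cases, and $|u|\le C(\rho_1/2)^{-\kappa}$ on
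$|x-x_0|\le\rho_1/2$. Cauchy's inequalities and Liouville's theorem complete the proof.
\end{proof}

The key point is the next statement, which plays on $\RS$ the role of Liouville's
theorem. Its proof starts from Hartogs' observation that minus the logarithm of the
radius of convergence is subharmonic.

\begin{proposition}
\label{propVanish}
Let $u$ be a nonconstant solution with only algebraic singularities, and let $Q[u]$ be
any polynomial in $u$ and its derivatives, with constant coefficients.
If $Q[u]=O(\chi^2)$ on every singular element of $u$, then $Q[u]\equiv0$.
\end{proposition}

\begin{proof}
\textit{Step 1}. An auxiliary function.
The radius of convergence $\rho(y)$ of a regular element $y$ is finite by Lemma
\ref{lemBound}. On the regular elements define
\[
H=|Q[u]|\,\big(\rho^{-1}+\rho^{-1/2}\big).
\]
Near a singular element one has $\rho\ge|\chi|$, so $H$ tends to zero at each singular
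element. By Lemma \ref{lemBound}, there are positive constants $C,N$ such that
\begin{equation}
H\le C\min(1,\rho)^{-N}\big(\rho^{-1}+\rho^{-1/2}\big).
\label{eqHbound}
\end{equation}

\textit{Step 2}. $H$ can always be increased.
Let $H(y)>0$ and $\rho=\rho(y)$. We claim that the disc of convergence of $y$ contains
a regular element $\tilde y$, at distance $\rho/2$ from its centre, with
\begin{equation}
\log H(\tilde y)\ge\log H(y)+\frac{\sqrt\rho}{200\,(1+\sqrt\rho)^2}.
\label{eqGain}
\end{equation}
The series $y$ has a singular point $x_*$ on its circle of convergence.
At a point $x$ of the disc, the radius of convergence is at most $t=|x-x_*|$.
Therefore
\[
\log H\ge h\equiv\log|Q[u]|-\log t+\log(1+\sqrt t)
\]
in the disc, with equality at the centre.
The first term of $h$ is subharmonic and the second is harmonic. On the concentric disc
of radius $\rho/2$, where $t\le3\rho/2$, the Laplacian of the third term is
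\[
\frac{1}{4\,t^{3/2}(1+\sqrt t)^2}\ \ge\ \ell\equiv
\frac{(2/3)^{5/2}}{4\,\rho^{3/2}(1+\sqrt\rho)^2}.
\]
The mean of $h$ on the circle of radius $\rho/2$ thus exceeds its value at the centre
by at least $\ell\rho^2/16$. Since $(2/3)^{5/2}/64>1/200$, (\ref{eqGain}) follows.

\textit{Step 3}. A path of finite length.
Suppose $Q[u]\not\equiv0$. Choose $y_0$ with $H(y_0)>0$ and iterate Step 2. This gives
regular elements $y_i$, with radii $\rho_i$ and increasing values $H_i=H(y_i)$.
Since $H_i\ge H_0$, (\ref{eqHbound}) shows that the $\rho_i$ are bounded.
With $\alpha=1/(2N+2)$ and positive constants independent of $i$, the inequalities
(\ref{eqGain}) and (\ref{eqHbound}) now read
\[
H_{i+1}\ge H_i\,e^{c_1\sqrt{\rho_i}},\qquad H_i^{-\alpha}\ge c_2\sqrt{\rho_i}.
\]
Consequently
\[
H_i^{-\alpha}-H_{i+1}^{-\alpha}\ge
H_i^{-\alpha}\big(1-e^{-\alpha c_1\sqrt{\rho_i}}\big)\ge c_3\,\rho_i,
\]
and $\sum\rho_i<\infty$. The broken line $y_0y_1y_2\dots$ has the finite length
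$\sum\rho_i/2$, so it has a limit in $\RS$.
This limit is a singular element, because $\rho_i\to0$.
By Step 1, $H_i\to0$, which contradicts $H_i\ge H_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thFree}]
By Proposition \ref{propVanish}, it is enough to find $Q\ne0$ which is $O(\chi^2)$ on
all the families. We count unknowns and equations, in the manner of Siegel
\cite{Siegel}. A polynomial of degree at most $D$ in $u,\dots,u^{(r+1)}$ has
$\binom{D+r+2}{r+2}$ coefficients.

Consider one family (\ref{eqFamily}) and put $m'=m+q(r+1)$. Each of
$u,\dots,u^{(r+1)}$ has the form $\sum_{l\ge0}v_l(K)\chi^{(l-m')/q}$ with
$\deg v_l\le C_0(l+1)$. A product of $e\le D$ of them has the form
$\sum_{l\ge0}w_l(K)\chi^{(l-em')/q}$ with $\deg w_l\le C_0(l+e)$. Hence
\[
Q[u]=\sum_{\nu\ge-Dm'}Q_\nu(K)\,\chi^{\nu/q},\qquad
\deg Q_\nu\le C_0(Dm'+2q+D)\ \hbox{ for }\nu<2q,
\]
and each $Q_\nu$ is linear in the coefficients of $Q$.
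The restrictions to $V$ of the polynomials of degree $O(D)$ form a vector space of
dimension $O(D^r)$, by the growth of the Hilbert function. The conditions
\begin{equation}
Q_\nu|_V=0,\qquad -Dm'\le\nu<2q,
\label{eqLinear}
\end{equation}
written for all the families, therefore amount to $O(D^{r+1})$ homogeneous linear
equations. For large $D$ the unknowns are more numerous, and a nonzero solution exists.
\end{proof}

This proof is also the method. One computes the families, then solves the
\textit{linear} system (\ref{eqLinear}) for $D=1,2,\dots$ until it has a nonzero
solution. The process terminates and uses finitely many terms of each series.
No form of the subequation is assumed, and any $Q$ so found is obeyed by \textit{all}
the solutions considered.

\medskip
\textit{Remark 1}. Suppose that the singular series of (\ref{eqE}) form finitely many
families. If a single solution has only algebraic singularities and obeys no
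subequation of order less than $n$, one family must have dimension at least $n-1$.
This justifies, in the present class, the requirement of a principal family in the
weak Painlev\'e test.

\textit{Remark 2}. Let $u$ be a nonconstant solution which obeys an irreducible
equation $F(u,u')=0$, and keep the notation $X,X^\circ,\eta$ of section \ref{secFirst}.
The radius of a disc of convergence which ends at $x_*$ leads to a singular element, so
$\rho$ is at least the distance to the singular elements. This distance tends to
infinity at the poles of $\eta$, where $u$ and $u'$ are therefore bounded by Lemma
\ref{lemBound}. Moreover, $(u,u')$ is injective outside a finite subset of $X$, so
distinct points of $X^\circ$ define inequivalent elements and have $\chi^{1/q}$ as local
parameter. The degree of $F$ in $u'$, which is the number of poles of $u$ on $X$, is
thus $\sum m$, summed over the inequivalent unbounded elements $u\sim u_0\chi^{-m/q}$.
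This extends the rule of Briot and Bouquet used in \cite[\S 4]{CMNW} to any genus.

\section{Example dispersion of any order. Subequations of order one or two}
\label{secAnyOrder}

\begin{theorem}
\label{thL}
If $n$ is odd, or if $L$ contains only derivatives of even order, a nonconstant solution
of (\ref{eqL}) has only algebraic singularities if and only if it obeys a first order
subequation. In the remaining cases, all the nonconstant solutions with only algebraic
singularities obey a common subequation of order at most two.
\end{theorem}

\begin{proof}
The top degree term is the leading term $\gamma u^d$ of $P$.

\textit{Step 1}. Leading orders.
No singular element is bounded: if $\alpha$ were its least noninteger exponent, nothing
could cancel the term $\chi^{\alpha-n}$ of $u^{(n)}$. Hence $u=\chi^{-p}(u_0+v)$, where
$v=\sum v_j\chi^j$ has positive rational exponents and
\[
p=\frac{n}{d-1},\qquad \gamma u_0^{d-1}=(-1)^np(p+1)\cdots(p+n-1).
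\]
Let $q$ be the denominator of $p$, and let $\theta=\chi\,\D/\D\chi$.
After multiplication by $\chi^{p+n}$, the equation becomes $\Delta(\theta)v=G$, with
\[
\Delta(j)=\prod_{i=0}^{n-1}(j-p-i)-(-1)^n\prod_{i=1}^n(p+i).
\]
Here $G$ is a polynomial in $\chi^{1/q},v,\theta v,\dots$, each term of which contains a
positive power of $\chi$ or is at least quadratic in $v$. So $\Delta(j)v_j$ is a
polynomial in the $v_i$, $i<j$, and in each of its monomials the indices add up to $j$
minus a nonnegative multiple of $1/q$.

\textit{Step 2}. Fuchs indices.
Put $J=2p+n$, a multiple of $1/q$. For $0<j<J$, the $l$-th smallest of the numbers
$|j-p-i|$, $0\le i<n$, is less than $p+l$, so that $\Delta(j)\ne0$.
For $j\ge J$, the first product has a positive derivative and starts from the value
$\prod(p+i)$. Thus $\Delta$ has no positive root if $n$ is odd, and has the single,
simple, positive root $J$ if $n$ is even.

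By induction on $j$, all exponents of $v$ are multiples of $1/q$. If $n$ is odd, $u_0$
determines the series, and Theorem \ref{thFirst} applies. If $n$ is even, $v_j$ is a
polynomial in $K=v_J$ of degree at most $j/J$, and Theorem \ref{thFree} applies with
$r=1$.

\textit{Step 3}. The conservative case.
If $L$ has only derivatives of even order, then $u'(Lu-P(u))=\D I/\D x$ for a
differential polynomial $I$, which is constant on $\RS$.
Give $u^{(i)}$ the weight $p+i$. The part $I_0$ of $I$ of highest weight has weight $J$
and satisfies $\D I_0/\D x=u'(u^{(n)}-\gamma u^d)$.
Its linearization at $u_0\chi^{-p}$ in the direction $\chi^{j-p}$ has the form
$B(j)\chi^{j-J}$, with $B$ a polynomial, and the last identity gives
\[
(j-J)B(j)=-p\,u_0\,\Delta(j).
\]
Since $K$ first enters the series at the relative order $\chi^J$, the constant term of
$I$ equals $B(J)K$ plus a quantity independent of $K$.
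Now $B(J)=-pu_0\Delta'(J)\ne0$, so $u_0$ and the value of $I$ determine $K$.
Each solution has at most $d-1$ inequivalent singular elements, and Theorem
\ref{thFirst} applies again.
\end{proof}

\textit{Remark}. The order $r+1$ of Theorem \ref{thFree} cannot be lowered for $r=1$.
Let $p=2/(d-1)$, let $w$ be a nonconstant solution of ${w'}^2=2w^{d+1}/(d+1)+1$, and put
$u=e^{px}w(e^x)$. For $d=2$ this is the solution of Ablowitz and Zeppetella \cite{AZ}.
Like $w$, the function $u$ has only algebraic singularities, and
\[
u''-(2p+1)u'+p(p+1)u=u^d,\qquad (u'-pu)^2-\frac{2u^{d+1}}{d+1}=e^{(2p+2)x}.
\]
If $u$ obeyed a first order subequation, the last expression would be a nonconstant
function on $X$, holomorphic on $X^\circ$ and bounded near the other points by
Remark~2. This is impossible.

\section{Example fourth order dispersion. The complete list}
\label{secQuartic}

Put
\[
k=\frac{d+3}{2},\qquad \lambda=-\frac{a}{k^2-2k+2},\qquad v=u-u_*,
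\]
where $u_*$ is a constant. The constants $c$ and $h$ below are nonzero.

\begin{theorem}
\label{thQuartic}
A nonconstant solution of (\ref{eqQuartic}) has only algebraic singularities if and only
if ${u'}^2=Y(u)$, where $Y$ is of one of the four types:
\begin{enumerate}
\item[(I)] $d$ is odd, and $Y$ is a polynomial of degree $k$;
\item[(II)] $a=0$, and $Y^2$ is a polynomial of degree $2k$ which has no simple root and
is not a square;
\item[(III)] $a\ne0$, $d$ is even, and $Y=\lambda v^2+cv^k$;
\item[(IV)] $a\ne0$, $d$ is arbitrary, $v=h\cosh\varphi$, and
\[
Y=\lambda(v^2-h^2)+c\,\big[(k-2)\sinh k\varphi-k\sinh(k-2)\varphi\big].
\]
\end{enumerate}
Each such $Y$ does occur, for the polynomial of degree $d$
\begin{equation}
P=\tfrac12YY_{uuu}+\tfrac14Y_uY_{uu}+\tfrac a2Y_u.
\label{eqP}
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1}. Reduction.
One integration gives $u'u'''-\frac12{u''}^2+\frac a2{u'}^2=W(u)$, where $W$ is now a
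primitive of $P$. For $Y(u)={u'}^2$ this reads
\begin{equation}
4YY_{uu}-Y_u^2+4aY=8W(u),
\label{eqY}
\end{equation}
whose derivative is (\ref{eqP}). By Theorem \ref{thL}, we must find the algebraic
solutions of (\ref{eqY}). As in \cite{Demina2020}, we use their branches at infinity.

\textit{Step 2}. $Y$ has at most two branches.
No branch is infinite at a finite point $u_1$. Indeed, $Y\sim y_0(u-u_1)^{-\mu}$ with
$\mu>0$ would leave in (\ref{eqY}) the term $y_0^2\mu(3\mu+4)(u-u_1)^{-2\mu-2}$.

Let $Y\sim y_0u^l$ at infinity. Since $\deg W\ge3$, we have $l>2$, and the left side of
(\ref{eqY}) is equivalent to $y_0^2l(3l-4)u^{2l-2}$. Hence $l=k$, and $y_0^2$ is
determined. If two branches with the same $y_0$ had a difference equivalent to $y_1u^l$,
$l<k$, subtracting their equations would give $\Lambda(l)=0$, where
\[
\Lambda(l)=4k(k-1)+4l(l-1)-2kl.
\]
But $\Lambda$ has no real root, since its discriminant $-60k^2+80k+16$ is negative for
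$k\ge5/2$.

So either $Y$ is a polynomial, which is type (I), or $Y=R\pm T$, where $R$ and $Z=T^2$
are polynomials, $Z$ is not a square, $\deg Z=2k$ and $\deg R<k$.
In the second case (\ref{eqY}) splits into
\begin{align}
&2(RT_{uu}+R_{uu}T)-R_uT_u+2aT=0,\label{eqOdd}\\
&4RR_{uu}-R_u^2+4aR+2Z_{uu}-5T_u^2=8W.\label{eqEven}
\end{align}
Equation (\ref{eqEven}) defines a polynomial $W$ if and only if $T_u^2=Z_u^2/(4Z)$ is a
polynomial, that is, if and only if $Z$ has no simple root.

\textit{Step 3}. Determination of $R$.
If $R=0$, then (\ref{eqOdd}) means $a=0$, which is type (II).
Otherwise let $R\sim R_lu^l$. In (\ref{eqOdd}), the nonzero term
$\frac12y_0R_l\Lambda(l)u^{k+l-2}$ must cancel $2ay_0u^k$.
Hence $a\ne0$, $l=2$ and $R_2=-4a/\Lambda(2)=\lambda$.
Write $R=\lambda(v^2-h^2)$, allowing $h=0$ for the moment. Then (\ref{eqOdd}) becomes
\begin{equation}
(v^2-h^2)T_{vv}-vT_v-k(k-2)T=0.
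\label{eqT}
\end{equation}

\textit{Step 4}. Determination of $T$.
If $h=0$, the solutions of (\ref{eqT}) are spanned by $v^k$ and $v^{2-k}$.
Since $T$ is finite at $v=0$ and is not a polynomial, we get type (III).

If $h\ne0$, put $v=h\cosh\varphi$. Equation (\ref{eqT}) becomes
$T_{\varphi\varphi}-2\coth\varphi\,T_\varphi=k(k-2)T$, with the general solution
\[
T=Af(\varphi)+Bf(-\varphi),\qquad f(\varphi)=(k-2)e^{k\varphi}-ke^{(k-2)\varphi}.
\]
As $T^2$ is even in $\varphi$, we have $B=\pm A$. The case $B=-A$ is type (IV).
If $B=A$ and $k$ is an integer, $T$ is a polynomial in $v$, which is excluded.
If $B=A$ and $2k$ is odd, the change $(\varphi,h)\to(\varphi+i\pi,-h)$ leads back to
$B=-A$.

\textit{Step 5}. Converse.
Types (I), (II) and (III) visibly make $W$ a polynomial. For type (IV), both $T^2$ and
the square of
\[
T_v=\frac{2ck(k-2)}{h}\sinh(k-1)\varphi
\]
are Laurent polynomials in $e^\varphi$, even in $\varphi$, hence polynomials in $v$.
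So $W$ is again a polynomial. In all cases its degree is $2k-2=d+1$, by the leading term
computed in Step 2.
\end{proof}

Type (III) consists of the familiar pulses proportional to $\sech^{4/(d-1)}$.
Type (IV) provides solutions for every degree $d$. For $d=7$, $u_*=0$, $h=1$ and
$\varphi=i\psi$, it shows, after a rescaling of $c$, that the cubic-quintic-septic
equation
\begin{equation}
u''''+17\mu u''+16\mu^2u=\frac{15}{4}c^2\big(45u-410u^3+888u^5-528u^7\big)
\end{equation}
has the solution
\begin{equation}
u=\cos\psi,\qquad {\psi'}^2=\mu+c\,(5\sin\psi-6\sin^3\psi).
\end{equation}
For real $c\ne0$ and $\mu>2|c|$, this wave is real, bounded and periodic.
Its singularities behave like $\chi^{-2/3}$, and $s=\sin\psi$ inverts an integral on the
curve ${s'}^2=(1-s^2)(\mu+5cs-6cs^3)$, which has genus two.

\medskip
\textit{Remark 1}. Infinitely many sheets do occur. Type (I) with
$Y=u(u-1)^2(u-2)^2$ gives a real kink joining $1$ and $2$. The residues of $\D u/u'$ at
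these points show that $\Gamma$ contains $2\pi i$ and $\sqrt2\,\pi i$.
By Corollary \ref{corFinite}, this kink is infinitely many-valued.

\textit{Remark 2}. For $d=3$, type (I) is the Weierstrass solution of
\cite[\S 5]{CMNW}, and type (IV) is the solution with two double poles found in
\cite{CNW}. The two-pole case is thus not empty, contrary to what is stated in Step 4 of
\cite[\S 5]{CMNW}. For instance, $u=\sech x\tanh x$ obeys $u''''+10u''=11u-120u^3$.

\section{Limits of the method}
\label{secLimits}

Theorem \ref{thFirst} allows any top degree term, whereas Theorem \ref{thFree} requires
a power of $u$. Lemma \ref{lemBound} fails for other monomials, and we do not know
whether the theorem remains true for them. For $r\ge1$, the subequation $Q=0$ is a
necessary condition only, since some of its solutions may have nonalgebraic
singularities. Solutions with logarithmic or irrational branching lie outside both
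theorems.

\end{document}
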